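# Entropy of Rotating Dilaton Black Holes from the Entropy Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy function of an extremal rotating dilaton black hole with two charges has flat directions. We show that they form a disc, and we evaluate a thirteen-parameter four-derivative Lagrangian on this disc. This gives the first-order correction to the entropy for arbitrary couplings, angular momentum and asymptotic moduli. The near horizon geometry survives the correction exactly at the critical points of the resulting function. There the entropy correction, although of first order, is in general not linear in the couplings.

## 1 Introduction

Higher derivative corrections to black hole entropy are among the few quantities on which an effective theory of gravity can be compared with a microscopic one. They are given by Wald's Noether charge [1]. For extremal black holes, Sen reduced Wald's formula to the extremization of an entropy function of the near horizon data [2], and this method was extended to rotating black holes in [3]. On the branch of solutions with an ergoregion, the entropy function has flat directions. The authors of [3] expected higher derivative terms to lift them.

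Babaei Velni, Jalali and Khoshdelan [4] applied the formalism to the static extremal dilaton black hole of $N=4$ supergravity [5], corrected by thirteen four-derivative interactions. The static problem is now well understood at first order. Loges, Noumi and Shiu treated it at finite temperature [6], and Etheredge and Heidenreich treated general moduli [7]. With rotation, corrections are known for the Kerr–Newman black hole [8], and for extremal Kerr with a stabilized dilaton [9]. Closest to our setting, Hu, Pang and Saskowski [10] obtained the singly charged Kerr–Sen solution at arbitrary spin for a two-parameter string action. A dilaton coupled to the Gauss–Bonnet term makes the extremal Kerr horizon singular [10,11]. The lifting of flat directions has been studied for static non-BPS black holes [12] and in five and ten dimensions [13].

In this paper we treat the two-charge black hole with arbitrary angular momentum, keeping all thirteen couplings of [4] independent. We work to first order in the couplings, which is the order that a four-derivative effective action determines. We find an explicit function $W$ on the space of flat directions with two properties. It gives the zero temperature limit of the corrected entropy for every value of the asymptotic moduli. Its critical points are exactly the near horizon geometries that admit a regular correction. To our knowledge, neither result was known for these black holes.

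The paper is organized as follows. In section 2 we review the rotating dilaton black holes. In section 3 we find all extrema of their two-derivative entropy function. In section 4 we derive the correction, carry out the extremization for slow rotation, and study the Gauss–Bonnet term at arbitrary spin.

## 2 Rotating dilaton black holes

Rotation sources the axion, so we keep the full complex scalar $\tau$, with $S=\mathrm{Im}\,\tau=e^{-2\phi}$. As in [4], we dualize the magnetic field, so that $F_1=F$ and $F_2=\tilde G$ carry electric charges $q_1,q_2>0$. The action is $\frac1{16\pi}\int\sqrt{-g}\,\mathcal L$, with

$$
\mathcal L=R-\frac{\partial\tau\cdot\partial\bar\tau}{2S^2}-\sum_{i=1}^2\left(\mathrm{Im}\,\tau_i\,F_i^2+\mathrm{Re}\,\tau_i\,F_i\cdot{*F_i}\right),\qquad \tau_1=\tau,\quad\tau_2=-\frac1\tau . \tag{1}
$$

The signature is mostly plus, and spheres have positive curvature. Throughout, $x=\cos\theta$ and $y=1-x^2$.

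The black hole with mass $M$, angular momentum $J=M\gamma$ and asymptotic scalar $\tau_\infty$ is given in [14]. Up to the orientation of $x$,

$$
\begin{aligned}
ds^2&=-\frac U\Sigma(dt-\gamma y\,d\varphi)^2+\Sigma\Big(\frac{dr^2}U+\frac{dx^2}y\Big)+\frac y\Sigma\big(\gamma\,dt-(r^2+\gamma^2-|\Upsilon|^2)d\varphi\big)^2,\\
U&=(r-M)^2-r_0^2,\qquad \Sigma=r^2+\gamma^2x^2-|\Upsilon|^2,\qquad
\tau=\frac{\tau_\infty(r+i\gamma x)+\bar\tau_\infty\Upsilon}{r+i\gamma x+\Upsilon}.
\end{aligned}\tag{2}
$$

The horizon is at $r_+=M+r_0$. The parameter $r_0$, the entropy and the temperature are

$$
r_0^2=M^2+|\Upsilon|^2-\gamma^2-I_2,\qquad S_0=\pi(r_+^2+\gamma^2-|\Upsilon|^2),\qquad T=\frac{r_0}{2S_0}. \tag{3}
$$

Here $I_2$ and $M\Upsilon$ depend only on the charges and on $\tau_\infty$. All fields, including the gauge fields, depend smoothly on $M$ at extremality.

## 3 Entropy of the rotating dilaton black hole

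We first recall the method of [3]. The near horizon fields are

$$
ds^2=v\Big(-r^2dt^2+\frac{dr^2}{r^2}\Big)+d\ell^2+\rho^2(d\varphi+kr\,dt)^2,\qquad A_i=e_ir\,dt+h_i(d\varphi+kr\,dt). \tag{4}
$$

The functions $v,\rho,h_i,\tau$ depend on $\ell$ and define smooth fields on a sphere, with $h_i=0$ at the poles. A dot denotes $d/d\ell$. In the orthonormal frame along $(t,r,\ell,\varphi)$ we have $F_i=E_i\,\hat e^1\wedge\hat e^0+B_i\,\hat e^2\wedge\hat e^3$, where

$$
z_i\equiv E_i+iB_i=\frac{e_i+kh_i}v+i\frac{\dot h_i}\rho .
$$

We choose the orientation so that the gauge terms in (1) equal $2\sum_i\mathrm{Im}(\tau_iz_i^2)$. With $\omega=k\rho/2v$, the sectional curvatures and the remaining Riemann components are

$$
\begin{gathered}
K_{01}=-\frac1v-\frac{\dot v^2}{4v^2}+3\omega^2,\qquad K_{02}=K_{12}=-\frac1{\sqrt v}\frac{d^2\sqrt v}{d\ell^2},\qquad K_{03}=K_{13}=-\frac{\dot v\dot\rho}{2v\rho}-\omega^2,\\
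K_{23}=-\frac{\ddot\rho}\rho,\qquad R_{0123}=-2R_{0231}=-2R_{0312}=\frac1\rho\frac{d(\omega\rho)}{d\ell}.
\end{gathered}\tag{5}
$$

The entropy is the extremum value of $2\pi\mathcal F$, where

$$
\mathcal F=kJ+e_iq_i-f,\qquad f=\frac18\int d\ell\;v\rho\,\mathcal L. \tag{6}
$$

Varying $e_i$ and $k$ shows that the potentials $w_i$ and $\Omega$, defined by

$$
\dot w_i=\rho\,\mathrm{Im}(\tau_iz_i),\qquad\dot\Omega=\frac{k\rho^3}{4v}+\sum_ih_i\dot w_i, \tag{7}
$$

increase by $2q_i$ and $2J$ from one pole to the other.

We now write down a family of extrema. Near horizon limits of rotating dilaton–axion black holes appear in [3,15], but we need the whole family at fixed charges. Define

$$
S_*=\frac{q_1}{q_2},\qquad j=\frac J{q_1q_2}=\sinh\xi,\qquad C=\cosh\xi ,
$$

and take $J\ge0$. For two real parameters $\chi,\vartheta$, let

$$
\begin{gathered}
a=\cosh\tfrac{\xi-\chi}2-ix\sinh\tfrac{\xi-\chi}2,\qquad b=\cosh\tfrac{\xi+\chi}2-ix\sinh\tfrac{\xi+\chi}2,\\
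a_\pm=a\cos\vartheta\pm ib\sin\vartheta,\qquad b_\pm=b\cos\vartheta\pm ia\sin\vartheta,\qquad H=\mathrm{Re}(b\bar a)=\mathrm{Re}(b_+\bar a_+).
\end{gathered}
$$

The family is

$$
\begin{gathered}
v=2q_1q_2H,\qquad\rho^2=\frac{2q_1q_2C^2y}H,\qquad d\ell=\sqrt{\frac vy}\,dx,\qquad k=\frac jC,\qquad e_1=\frac{q_2}C,\qquad e_2=\frac{q_1}C,\\
\tau=iS_*\frac{b_+}{a_+},\qquad z_1=\frac{a_+a_-}{2q_1H^2},\qquad z_2=\frac{b_+b_-}{2q_2H^2}.
\end{gathered}\tag{8}
$$

It is convenient to use the coordinates $(X_0,X_1,X_2)=(\cosh\chi,\ \sinh\chi\cos2\vartheta,\ \sinh\chi\sin2\vartheta)$ on a hyperboloid. Write $a_+a_-=\mathcal E_1+i\mathcal B_1$, $b_+b_-=\mathcal E_2+i\mathcal B_2$ and $D=|a_+|^2$. Then $S=S_*H/D$, and

$$
\begin{aligned}
H&=\tfrac12\big[(1+x^2)C+yX_0\big],& D&=\tfrac12\big[y+(1+x^2)(CX_0-jX_1)\big]+xX_2,\\
\mathcal E_{1,2}&=\tfrac12\big[1+x^2+y(CX_0\mp jX_1)\big],\qquad&\mathcal B_{1,2}&=-x(jX_0\mp CX_1).
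\end{aligned}\tag{9}
$$

Since $H>0$, neither $a_+$ nor $b_+$ vanishes. Since $H(\pm1)=C$, there are no conical singularities.

Let us check the equations of motion, with a prime denoting $d/dx$. The Bianchi identities and the Maxwell equations say that $Z=vz_i$ and $Z=v\tau_iz_i$ obey

$$
H\,(\mathrm{Re}\,Z)'=j\,\mathrm{Im}\,Z .
$$

Direct differentiation shows that $a^2/H$, $b^2/H$ and $iab/H$ solve this equation. The $vz_i$ are real combinations of the first two, and

$$
v\tau_iz_i=\frac{q_i}H\big[iab\pm(b^2-a^2)\sin\vartheta\cos\vartheta\big],
$$

with the upper sign for $i=1$. The imaginary parts of $a^2$ and $b^2$ are odd in $x$, while $\mathrm{Im}(iab)/H^2=(x/H)'$. Hence $h_i$ vanishes at both poles, and the charges defined by (7) are $q_i$.

The scalar equation is

$$
(y\tau')'+\frac{iy\tau'^2}S=-2ivS^2\Big(\bar z_1^2+\frac{\bar z_2^2}{\bar\tau^2}\Big).
$$

Both sides equal $S_*\sinh\chi\,(ijy-2Cx)/(Ha_+^2)$, by the identities

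$$
\tau'=\frac{S_*\sinh\chi}{a_+^2},\qquad 2Ha_+'-i\bar a_+\sinh\chi=(H'-ij)a_+,\qquad a_-^2-b_-^2=(2iCx-jy)\sinh\chi .
$$

For the Einstein equations we insert (8) in (5). In units of $1/(2q_1q_2H^3)$,

$$
K_{01}=\kappa-\epsilon-\frac\sigma2,\qquad K_{23}=\kappa+\epsilon,\qquad K_{02}=\frac{\sigma-\kappa}2,\qquad K_{03}=-\frac\kappa2,\qquad R_{0123}=-\mu, \tag{10}
$$

where

$$
\sigma=\tfrac12y(X_0^2-1),\quad\epsilon=\tfrac12\big[y+(1+x^2)CX_0\big],\quad\kappa=\tfrac12j^2y-C(C-X_0)x^2,\quad\mu=jx(2C-H). \tag{11}
$$

The Ricci tensor therefore has eigenvalues $(-\epsilon,-\epsilon,\epsilon+\sigma,\epsilon)$. In the same units, (8) gives $\sum_i\mathrm{Im}\,\tau_i|z_i|^2=\frac12(|a|^2+|b|^2)=\epsilon$ and $|\dot\tau|^2/2S^2=\sigma$. These are the Einstein equations.

It remains to check the angular momentum. If the metric is scaled by a constant and the gauge fields by its square root, $f$ scales like the metric. So $f=\frac12e_iq_i$ on a solution. At two-derivative order $2\pi\mathcal F$ is a quarter of the horizon area [3], which gives $k\,\partial f/\partial k+q_1q_2/C=q_1q_2C$. Thus $\partial f/\partial k=J$, the case $k=0$ following by continuity. We recover the known entropy

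$$
S_0=2\pi\sqrt{q_1^2q_2^2+J^2}, \tag{12}
$$

independently of $\chi$ and $\vartheta$.

These flat directions form the unit disc with coordinate $\zeta$:

$$
\frac{\tau-iS_*}{\tau+iS_*}=\zeta\,\frac{\nu-ix}{1-i\nu x},\qquad\zeta=\frac{X_1-iX_2}{1+X_0},\qquad\nu=\tanh\frac\xi2 . \tag{13}
$$

At $x=1$ the factor multiplying $\zeta$ is a phase. So $\tau$ at the north pole takes every value in the upper half plane exactly once.

We next show that there are no other extrema and no other zero modes. More precisely, *a regular solution of the form (4) with given $q_i$ and $J$ is determined, up to a diffeomorphism, by $\tau$ at the north pole, and the same holds for linearized solutions.* We use the sigma model description of near horizon geometries [16] and a convexity argument familiar from black hole uniqueness theorems [17].

Reduction along $\partial_\varphi$ gives three-dimensional gravity coupled to a sigma model with metric

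$$
\frac{2d\rho^2}{\rho^2}+\frac{|d\tau|^2}{2S^2}+\frac2{\rho^2}\sum_i\frac{|dw_i-\tau_idh_i|^2}{\mathrm{Im}\,\tau_i}+\frac8{\rho^4}\Big(d\Omega-\sum_ih_idw_i\Big)^2 . \tag{14}
$$

This is the symmetric space $SO(4,2)/(SO(4)\times SO(2))$ [18], which is complete, simply connected and of nonpositive curvature.

The three-dimensional metric is $\rho^2v\,(ds^2_{AdS_2}+d\theta^2)$, with $d\theta^2=d\ell^2/v$. Its Ricci tensor vanishes along $AdS_2$, so $(\partial_\theta^2+1)(\rho\sqrt v)=0$ and $\rho\sqrt v=s\sin\theta$ for a constant $s$. The scalars then follow a geodesic of (14), with affine parameter $u=\mathrm{artanh}\,x\in\mathbb R$. Regularity requires $\rho^2\simeq4se^{-2|u|}$ at both ends. It also requires $h_i,w_i$ to approach their polar values as $O(\rho^2)$, and $\Omega$ as $O(\rho^4)$.

Take two solutions with the same charges, and set $w_i=\Omega=0$ at the south pole. By (7), their potentials agree at both poles. The distance between the two geodesics is therefore bounded, and it remains so if $u$ is shifted by a constant in one of them. It is also convex in $u$, so it is constant.

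Suppose that $\tau$ agrees at the north pole, and choose the shift so that the ratio of the two functions $\rho$ tends to one there. Then the distance tends to zero, so it vanishes identically. Comparing $\rho^2\simeq4se^{-2|u|}$ at the two ends shows that the shift is zero and that the constants $s$ agree. The two solutions coincide. For a linearized solution the same steps apply to the Jacobi field, whose squared norm is convex. The shift is replaced by adding a multiple of the tangent vector.

Finally, we locate the black holes (2) in the disc. For $J\neq0$, the horizon value of $\tau$ in (2) is a Möbius function of $x$ that tends to $\tau_\infty$ as $x\to\infty$. Comparison with (13) gives

$$
\zeta=\nu\eta,\qquad\eta=\frac{\tau_\infty-iS_*}{\tau_\infty+iS_*}. \tag{15}
$$

For $J=0$, spherical symmetry gives $\zeta=0$, in agreement with (15). The rotating black holes thus fill only the smaller disc $|\zeta|<\nu$.

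## 4 Higher derivative correction

We add to (1) the interactions considered in [4],

$$
\begin{aligned}
\Delta\mathcal L=S\big[&\alpha_1R^2+\alpha_2RF^2+\alpha_3R\tilde G^2+\alpha_4(F^2)^2+\alpha_5F^4+\alpha_6(\tilde G^2)^2+\alpha_7\tilde G^4\\
&+\alpha_8R_{\mu\nu}R^{\mu\nu}+\alpha_9R^{\mu\nu}F_{\mu\alpha}F^\alpha{}_\nu+\alpha_{10}R^{\mu\nu}\tilde G_{\mu\alpha}\tilde G^\alpha{}_\nu\\
&+\alpha_{11}R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}+\alpha_{12}R_{\mu\nu\alpha\beta}F^{\mu\nu}F^{\alpha\beta}+\alpha_{13}R_{\mu\nu\alpha\beta}\tilde G^{\mu\nu}\tilde G^{\alpha\beta}\big],
\end{aligned}\tag{16}
$$

where $F^4$ is the trace of the fourth power of $F_\mu{}^\nu$. No relation among the $\alpha_n$ is assumed. On the background (4),

$$
\begin{gathered}
F^2=2(B^2-E^2),\qquad F^4=2(E^4+B^4),\qquad R^{\mu\nu}F_{\mu\alpha}F^\alpha{}_\nu=2R^1{}_1E^2-(R^2{}_2+R^3{}_3)B^2,\\
R_{\mu\nu\alpha\beta}F^{\mu\nu}F^{\alpha\beta}=-4K_{01}E^2+4K_{23}B^2+8R_{0123}EB,\\
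R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}=4(K_{01}^2+K_{23}^2+2K_{02}^2+2K_{03}^2)-12R_{0123}^2 .
\end{gathered}
$$

The charges enter through $j$ and the combinations

$$
\beta_{1,8,11}=S_*\alpha_{1,8,11},\quad\beta_{2,9,12}=\alpha_{2,9,12},\quad\beta_{3,10,13}=S_*^2\alpha_{3,10,13},\quad\beta_{4,5}=\frac{\alpha_{4,5}}{S_*},\quad\beta_{6,7}=S_*^3\alpha_{6,7}.
$$

Let $\Delta f$ be the contribution of (16) to $f$, and let $W(\zeta)$ be the value of $-2\pi\Delta f$ on the family (8). Using (10) and $v\rho\,d\ell=4q_1^2q_2^2CH\,dx$, we find

$$
W(\zeta)=-\frac{\pi C}4\int_{-1}^1\frac{dx}D\left[\frac{P_0}{H^4}+\frac{P_1+P_2}{H^5}+\frac{Q_1+Q_2}{H^6}\right], \tag{17}
$$

where

$$
\begin{aligned}
P_0={}&\beta_1\sigma^2+\beta_8(4\epsilon^2+2\epsilon\sigma+\sigma^2)+\beta_{11}(12\kappa^2-12\mu^2-8\kappa\sigma+3\sigma^2+8\epsilon^2+4\epsilon\sigma),\\
P_1={}&-\beta_2\,\sigma(\mathcal E_1^2-\mathcal B_1^2)-\beta_9\big[\epsilon(\mathcal E_1^2+\mathcal B_1^2)+\tfrac12\sigma\mathcal B_1^2\big]\\
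&+\beta_{12}\big[(2\epsilon-2\kappa+\sigma)\mathcal E_1^2+2(\epsilon+\kappa)\mathcal B_1^2-4\mu\mathcal E_1\mathcal B_1\big],\\
Q_1={}&\beta_4(\mathcal E_1^2-\mathcal B_1^2)^2+\tfrac12\beta_5(\mathcal E_1^4+\mathcal B_1^4).
\end{aligned}\tag{18}
$$

To obtain $P_2$ and $Q_2$, replace $\mathcal E_1,\mathcal B_1$ by $\mathcal E_2,\mathcal B_2$, and $\beta_{2,9,12,4,5}$ by $\beta_{3,10,13,6,7}$. All the ingredients are the polynomials in $x$ listed in (9) and (11). Since $H$ and $D$ are quadratic, $W$ is an elementary function. It is even in $X_2$, as one sees from $x\to-x$, and it is invariant under $(j,X_1)\to(-j,-X_1)$.

Our first result is that *the first-order entropy of the black holes (2), at fixed $q_i$, $J$ and $\tau_\infty$, has the zero temperature limit*

$$
\boxed{\,S_{BH}=2\pi\sqrt{q_1^2q_2^2+J^2}+W(\nu\eta).\,} \tag{19}
$$

Here the expansion in the couplings is made before the limit $T\to0$.

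To derive it we use the result of Reall and Santos [19], applied to charged dilatonic black holes in [6]. It states that the first-order change of the Euclidean action, at fixed temperature and potentials, is the higher derivative term evaluated on the uncorrected solution. A Legendre transform preserves first-order changes. The free energy at fixed $T,J,q_i$ therefore changes by

$$
\Delta\mathcal A=-\frac18\int_{r_+}^\infty dr\int_{-1}^1dx\;\Sigma\,\Delta\mathcal L .
$$

By (3), $\partial r_0^2/\partial M^2=S_0/\pi M^2>0$ at extremality, so $M=M_{\rm ext}+O(T^2)$. The integrand thus changes only at order $T^2$, while $r_+=M_{\rm ext}+2S_0T+O(T^2)$. Consequently

$$
-\frac{\partial\Delta\mathcal A}{\partial T}\Big|_{T=0}=-\frac{S_0}4\int_{-1}^1dx\;\Sigma\,\Delta\mathcal L\Big|_{r=M_{\rm ext}} .
$$

On the extremal horizon $\Sigma=v$, and scalar invariants take their near horizon values. Since $\rho\,d\ell=S_0\,dx/\pi$, the right side equals $-2\pi\Delta f$. Together with (15), this proves (19).

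Our second result is that *the geometry labelled by $\zeta$ has a regular first-order correction of the form (4), with the same charges, if and only if*

$$
dW(\zeta)=0, \tag{20}
$$

*and its Wald entropy is then $2\pi\sqrt{q_1^2q_2^2+J^2}+W(\zeta)$.* A finite-dimensional version of this condition was used for static horizons in [12].

Denote all near horizon data by $\Phi$. Their correction obeys $\mathcal H\,\delta\Phi=\delta\Delta f/\delta\Phi$, where $\mathcal H$ is the Hessian of the two-derivative entropy function. Write the metric of the sphere as $e^{2\psi}$ times the round metric. This gauge choice loses only the traceless part of the metric equation on the sphere. Once the other equations hold, the Bianchi identity makes that part divergence free, and such a tensor vanishes on $S^2$.

Apart from the three constants $k,e_i$, the symmetric operator $\mathcal H$ acts on the smooth axisymmetric fields $\psi,v,\tau$ and $h_id\varphi$. Its principal part is the Laplacian times a matrix. This matrix is invertible, because the $\tau$ and $h_i$ blocks are definite and $f$ contains $\nabla v\cdot\nabla\psi$ but no $(\nabla\psi)^2$. So $\mathcal H$ is elliptic, and a smooth solution exists exactly when the source is orthogonal to its kernel.

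By section 3, the kernel is spanned by the two derivatives along the disc and by the residual conformal diffeomorphism along the axis. The latter leaves $\Delta f$ invariant. Orthogonality to the former is (20). The shift $\delta\Phi$ does not change the stationary two-derivative part of $\mathcal F$ at first order, so the entropy changes by $W$. This completes the proof.

The dependence of (19) on $\tau_\infty$ is therefore consistent with the attractor theorem of [3]. That theorem assumes a regular corrected near horizon geometry, which exists only where (20) holds.

We now solve (20) for slow rotation. Let $\langle\cdot\rangle=\frac12\int_{-1}^1dx$ and $n^2=X_1^2+X_2^2$. To second order in $(j,X_1,X_2)$,

$$
\begin{gathered}
\Big\langle\frac C{DH^p}\Big\rangle=1+\frac{j^2}2-\frac{(j-X_1)^2}3-\frac{p(2j^2+n^2)}6,\qquad\langle\mathcal E_{1,2}\rangle=1+\frac{j^2+n^2}6\mp\frac{jX_1}3,\\
\langle\sigma\rangle=\frac{n^2}3,\qquad\langle\epsilon\rangle=1+\frac{j^2+n^2}3,\qquad\langle\kappa\rangle=\frac{j^2+n^2}6 .
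\end{gathered}
$$

The quantities $\mu\simeq jx$ and $\mathcal B_{1,2}\simeq-(j\mp X_1)x$ enter (18) only quadratically, so the second-order terms simply add. The symmetries of $W$ exclude cubic terms. Thus

$$
W=-\frac\pi2\big[c_0+c_1j^2+c_2\,jX_1+c_3X_1^2+c_4X_2^2\big]+\text{quartic terms}. \tag{21}
$$

Each $c$ is the sum of the couplings weighted by its column in the following table. The coupling $\beta_1$ first contributes at quartic order.

| | $c_0$ | $c_1$ | $c_2$ | $c_3$ | $c_4$ |
|---|---|---|---|---|---|
| $\beta_2+\beta_3$ | 0 | 0 | 0 | −1/3 | −1/3 |
| $\beta_4+\beta_6$ | 1 | −11/6 | 2/3 | −4/3 | −1/3 |
| $\beta_5$ | 1/2 | −7/12 | −1/3 | −1/3 | −1/6 |
| $\beta_7$ | 1/2 | −7/12 | 1 | −1/3 | −1/6 |
| $\beta_8$ | 4 | −2 | 8/3 | −2/3 | 2/3 |
| $\beta_9$ | −1 | 1/2 | 2/3 | 1/6 | 1/6 |
| $\beta_{10}$ | −1 | 1/2 | −2 | 1/6 | 1/6 |
| $\beta_{11}$ | 8 | −8 | 16/3 | −4/3 | 4/3 |
| $\beta_{12}$ | 2 | 0 | −8/3 | −1/3 | −1/3 |
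| $\beta_{13}$ | 2 | 0 | 16/3 | −1/3 | −1/3 |

For the black holes (2), equation (15) gives $X_1-iX_2=j\eta+O(j^3)$. So (21) shows explicitly that the entropy (19) depends on the asymptotic moduli at order $J^2$.

Suppose that $c_3\neq0$. Since $W$ is even in $X_2$, the implicit function theorem gives a critical point for all small $j$, at

$$
X_2=0,\qquad X_1=-\frac{c_2}{2c_3}\,j+O(j^3).
$$

The entropy of this regular horizon is

$$
\boxed{\,S_{BH}=2\pi\sqrt{q_1^2q_2^2+J^2}-\frac\pi2\left[c_0+\Big(c_1-\frac{c_2^2}{4c_3}\Big)\frac{J^2}{q_1^2q_2^2}+O(j^4)\right].} \tag{22}
$$

The correction is homogeneous of degree one in the couplings, but it is not linear in them. The contributions of different interactions cannot be added, because together they select the background on which they are evaluated.

If also $c_4\neq0$, this critical point is nondegenerate and is the only one near $\zeta=0$. Both flat directions are then lifted, as expected in [3]. For small $j$ the point lies inside the disc $|\zeta|<\nu$ if $|c_2|<2|c_3|$, and outside it if $|c_2|>2|c_3|$.

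At $J=0$ the symmetries of $W$ make $\zeta=0$ critical for all couplings, and $S_{BH}=2\pi q_1q_2-\frac\pi2c_0$. This is what the static method [2,7] gives, and the relations among the couplings imposed in [4] are not needed. The closed expression in [4] disagrees with it. That expression cannot hold as written, since with all couplings set to zero it gives $2\pi q_1\sqrt{q_2^2+4}$ instead of the area law.

The Gauss–Bonnet term, $\alpha_1=\alpha_{11}=\alpha$ and $\alpha_8=-4\alpha$, can be analysed at every spin. By (5), its density is a total derivative:

$$
v\rho\big[8(K_{01}K_{23}+2K_{02}K_{03})-12R_{0123}^2\big]=-8\dot{\mathcal G},\qquad\mathcal G=-\dot\rho\Big(1+\frac{\dot v^2}{4v}\Big)+\omega^2(3v\dot\rho-\rho\dot v).
$$

With $\lambda=(C-X_0)/2C$, the family (8) gives

$$
W=2\pi\alpha\int_{-1}^1S\,\mathcal G'\,dx,\qquad\mathcal G=\frac{x\big[1-\lambda(2-\lambda)y-\frac14k^2y(3+2\lambda y)\big]}{(1-\lambda y)^4}. \tag{23}
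$$

Since $\mathcal G(\pm1)=\pm1$ and $\mathcal G-x$ is of second order, to that order

$$
W=4\pi\alpha\langle S\rangle=4\pi\alpha S_*\Big(1+\frac23jX_1-\frac16X_1^2+\frac16X_2^2\Big).
$$

This agrees with the table. The critical point is at $X_1=2j+O(j^3)$, and

$$
S_{BH}^{(GB)}=2\pi\sqrt{q_1^2q_2^2+J^2}+4\pi\alpha\frac{q_1}{q_2}\Big(1+\frac{2J^2}{3q_1^2q_2^2}+O(j^4)\Big). \tag{24}
$$

At $J=0$ this reproduces the expansion of the known value $2\pi q_1\sqrt{q_2^2+4\alpha}$ [4,20]. For small $J\neq0$ there is no critical point in $|\zeta|<\nu$. Hence the near horizon geometry of a slowly rotating extremal black hole (2) has no regular Gauss–Bonnet correction, whatever its asymptotic moduli. This is a charged counterpart of the singularity of extremal Kerr [11].

Nevertheless, a regular corrected near horizon geometry exists for every $J>0$. Consider the line $\vartheta=0$. At $\chi=\xi$ we have $\lambda=0$, $S=S_*C$ and $\partial_\chi S=\frac12S_*jy$. Then (23) gives

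$$
\frac W\alpha=4\pi S_*C,\qquad\frac{\partial_\chi W}\alpha=\frac{4\pi}3S_*\,j\Big(1-\frac3{10}k^2\Big)>0 .
$$

As $\chi\to\infty$, we have $\lambda\to-\infty$, and $S$ tends to $S_*e^\xi y/(1+x^2)$ uniformly together with its derivative. Integrate (23) by parts and set $z=-\lambda y$. By dominated convergence, $\mathcal G\,dx$ concentrates at the two poles, with weights $\pm\frac12\int_0^\infty z(1+z)^{-4}dz=\pm\frac1{12}$. Therefore

$$
\lim_{\chi\to\infty}\frac W\alpha=\frac\pi3S_*e^\xi<4\pi S_*C .
$$

It follows that $W/\alpha$ attains its maximum over $\chi\ge\xi$ at a finite $\chi>\xi$. Since $W$ is even in $X_2$, this point satisfies (20). Its first-order entropy obeys

$$
\frac{S_{BH}^{(GB)}-S_0}\alpha>\frac{4\pi}{q_2^2}\sqrt{q_1^2q_2^2+J^2}. \tag{25}
$$

This geometry lies at $|\zeta|>\nu$, so it cannot be found by perturbing the near horizon limits of (2).

We have obtained the four-derivative correction to the entropy of the extremal two-charge dilaton black hole for all angular momenta and asymptotic moduli, and we have determined which near horizon geometries survive it. The derivations of (19) and (20) do not use the particular form of (16). For any other gauge invariant and covariant four-derivative interaction, $W$ follows from (8)–(11) by a single integration. We have not shown that the corrected near horizon geometries extend to asymptotically flat solutions. It would be interesting to decide this, especially for those outside $|\zeta|<\nu$.
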